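\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\mcal}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\lten}{\otimes^{\boldsymbol{L}}}
\newcommand{\rhom}{\boldsymbol{R}\operatorname{Hom}}

\title{Recollement Tilting Complexes without Bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E35, 18G80}

\begin{document}

\begin{abstract}
First, we give a short proof of Miyachi's theorem, which describes by tilting complexes when
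the recollements $\{\D_{A/AeA}(A),\D(A),\D(eAe)\}$ and $\{\D_{B/BfB}(B),\D(B),\D(fBf)\}$
are equivalent. The proof compares the kernels of two functors. It needs no two-sided
tilting complex, and it holds for arbitrary rings. Second, we use the same comparison to
reprove his extension theorem for tilting complexes over symmetric algebras.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Recollements go back to Beilinson, Bernstein and Deligne (\cite{BBD}), and tilting complexes
to Rickard (\cite{R1}). An idempotent $e$ of a ring $A$ gives a recollement
$\{\D_{A/AeA}(A),\D(A),\D(eAe)\}$. For algebras projective over a commutative ring, Miyachi
determined which tilting complexes give equivalences between two such recollements
(\cite[Theorem 3.5]{Mi}). He lifts the tilting complex to a two-sided tilting complex $T$,
proves that $fTe$ is again two-sided tilting, and verifies three squares of functors by
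calculations in derived categories of bimodules. Chen and Xi added further equivalent
conditions in the same setting, and for this implication they refer to Miyachi's argument
(\cite[Lemma 2.4]{CX}). In this paper we show that the whole step can be replaced by one
observation: the derived equivalence matches the complexes killed by $f$ with the complexes
killed by $e$.

The tools are not new. That a recollement is determined by the kernel of $j^*$ is part of the
correspondence between recollements and TTF triples (\cite[1.4.4]{BBD},
\cite[Section 2.1]{NS}). That one commutative square forces the others is recorded in
\cite[Section 2.3]{PV}, following \cite{PS}. The closest argument known to us is in the proof of
\cite[Theorem A]{AKLY}, where a recollement is moved along a derived equivalence and the new
functor $j_!$ is then identified with a tensor functor. Working with kernels makes such an
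identification unnecessary.

In Section \ref{s1}, we recall derived Morita theory for rings (Theorem \ref{morita}).
This is the only substantial result quoted. It is also used in \cite{Mi}, and it concerns
neither idempotents nor recollements; the existence of the equivalence there is the case
$e=f=0$ of Miyachi's theorem. In Section \ref{s2}, we prove Miyachi's theorem for arbitrary
rings (Theorem \ref{main}). In Section \ref{s3}, we reprove
\cite[Theorem 4.11, Corollary 4.12]{Mi} on symmetric algebras, without homotopy colimits or
unbounded bimodule complexes (Theorem \ref{ext}). No result of \cite{Mi} is used in the proofs.

\section{Basic Tools on Derived Categories}\label{s1}

Rings have an identity and modules are right modules. We write $\D(A)$ for the unbounded
derived category of $\cat{Mod}A$, $\cat{proj}A$ for the finitely generated projective modules,
and $\cat{add}X$ for the summands of finite sums of copies of $X$. An unadorned $\Hom$ is taken
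in the relevant triangulated category, and $\Img$ denotes the essential image. Functors between
triangulated categories are triangle functors, and their isomorphisms are compatible with the
translation. An adjoint of a triangle functor is a triangle functor, unique up to such an
isomorphism (\cite{KV}).

A complex $P\in\Kb(\cat{proj}A)$ is a \emph{tilting complex} if $\Hom(P,P[n])=0$ for $n\neq0$
and $A$ lies in the thick subcategory generated by $P$. In this case
\begin{equation}\label{gen}
\Hom(P,X[n])=0\ \text{ for all } n \iff X=0\ \text{ in }\D(A).
\end{equation}

\begin{thm}[\cite{R1}, \cite{Ke}]\label{morita}
For rings $A$ and $B$, the following hold.
\begin{enumerate}
\item The compact objects of $\D(A)$ are, up to isomorphism, the objects of
$\Kb(\cat{proj}A)$. Hence a triangle equivalence $\D(B)\to\D(A)$ sends $B$ to a tilting
complex, up to isomorphism.
\item Let $P$ be a tilting complex for $A$, and $\varphi:B\to\End(P)$ a ring isomorphism.
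There are a triangle equivalence $G:\D(B)\to\D(A)$ and an isomorphism $G(B)\cong P$ under which
$G$ sends left multiplication by $b\in B$ to $\varphi(b)$.
\end{enumerate}
\end{thm}

We recall Keller's construction for 2, to make clear that no flatness is needed. Let $C$ be the
truncation $\sigma_{\leq0}$ of the dg endomorphism ring of $P$. It acts on $P$, and on $B$
through $\HH^0(C)\cong B$. The functors $-\lten_CP:\D(C)\to\D(A)$ and
$-\lten_CB:\D(C)\to\D(B)$ preserve coproducts, send $C$ to a compact generator, and are bijective
on graded endomorphisms of $C$. So both are equivalences (\cite[4.2, 6.1]{Ke}), and $G$ is the
first composed with a quasi-inverse of the second.

\begin{lem}[\cite{BBD}]\label{rec}
Let $j^*:\mcal D\to\mcal D''$ have a fully faithful left adjoint $j_!$ and a fully faithful
right adjoint $j_*$, and put $\mcal D'=\Ker j^*$. Then the inclusion $i_*:\mcal D'\to\mcal D$
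has a left adjoint $i^*$ and a right adjoint $i^!$, and
\[
\Img j_!=\{X\in\mcal D\mid \Hom(X,\mcal D')=0\}.
\]
\end{lem}

\begin{proof}
By adjunction $\Hom(\Img j_!,\mcal D')=0$. Complete the counit to a triangle
$j_!j^*X\to X\to N\to j_!j^*X[1]$. Since $j^*$ inverts the counit, $N\in\mcal D'$. Moreover
$\Hom(N,-)\cong\Hom(X,-)$ on $\mcal D'$. This defines $i^*X=N$, and shows that $N=0$ if
$\Hom(X,\mcal D')=0$. The construction of $i^!$ is dual.
\end{proof}

These six functors form the \emph{recollement} $\{\mcal D',\mcal D,\mcal D''\}$, and the pair
$j_!,j^*$ forms the \emph{colocalization} $\{\mcal D,\mcal D''\}$.

For an idempotent $e\in A$, the functor $j^*:\D(A)\to\D(eAe)$, $X\mapsto Xe$, has the adjoints
$j_!=-\lten_{eAe}eA$ and $j_*=\rhom_{eAe}(Ae,-)$. They are fully faithful, because
$eA\otimes_AAe=eAe$ makes the unit $\boldsymbol{1}\to j^*j_!$ and the counit
$j^*j_*\to\boldsymbol{1}$ invertible. We have
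\begin{equation}\label{coh}
\Hom(eA,X[n])\cong\HH^n(Xe)=\HH^n(X)e,
\end{equation}
so $\Ker j^*$ is the category $\D_{A/AeA}(A)$ of complexes with cohomology in $\cat{Mod}A/AeA$.
Finally, $-\otimes_{eAe}eA$ and $(-)e$ are quasi-inverse equivalences between $\cat{proj}eAe$
and $\cat{add}eA$. Hence $j_!$ and $j^*$ are quasi-inverse equivalences between
$\Kb(\cat{proj}eAe)$ and $\Kb(\cat{add}eA)$.

\section{Equivalences of Recollements and Their Kernels}\label{s2}

Throughout this section, $A$ and $B$ are arbitrary rings with idempotents $e\in A$ and $f\in B$.

\begin{defn}
An \emph{equivalence} between recollements $\{\mcal D_n',\mcal D_n,\mcal D_n''\}$ $(n=1,2)$ is a
triple of triangle equivalences $G':\mcal D_1'\to\mcal D_2'$, $G:\mcal D_1\to\mcal D_2$,
$G'':\mcal D_1''\to\mcal D_2''$ commuting with all six functors up to isomorphism. An
equivalence between colocalizations is a pair $G,G''$ commuting with $j_!$ and $j^*$ up to
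isomorphism.
\end{defn}

\begin{lem}\label{transport}
Suppose that a triangle equivalence $G:\mcal D_1\to\mcal D_2$ restricts to an equivalence
$G':\Ker j_1^*\to\Ker j_2^*$. Then $G'$, $G$ and $G''=j_2^*Gj_{1!}$ form an equivalence of
recollements.
\end{lem}

\begin{proof}
By Lemma \ref{rec}, $G$ carries $\Img j_{1!}$ onto $\Img j_{2!}$. On $\Img j_{2!}$ the functor
$j_2^*$ is a quasi-inverse of $j_{2!}$. Therefore $G''$ is an equivalence, and
\[
Gj_{1!}\cong j_{2!}G'',\qquad Gi_{1*}=i_{2*}G'.
\]
Now let $Ku_1\cong u_2L$, where $K$ and $L$ are equivalences, and let $v_1,v_2$ be both left or
both right adjoints of $u_1,u_2$. Uniqueness of adjoints gives $v_1K^{-1}\cong L^{-1}v_2$, that
is, $Lv_1\cong v_2K$. Thus the square for $j_!$ yields those for $j^*$ and then $j_*$, and the
square for $i_*$ yields those for $i^*$ and $i^!$.
\end{proof}

\begin{thm}[{cf. \cite[Theorem 3.5]{Mi}}]\label{main}
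The following are equivalent.
\begin{enumerate}
\item The colocalizations $\{\D(A),\D(eAe)\}$ and $\{\D(B),\D(fBf)\}$ are equivalent.
\item There is a tilting complex $P=P_1\oplus P_2\in\Kb(\cat{proj}A)$ such that
\begin{enumerate}
\item[(a)] there is a ring isomorphism $\varphi:B\to\End(P)$,
\item[(b)] $\varphi(f)$ is the projection $P\to P_1\to P$,
\item[(c)] $P_1\in\Kb(\cat{add}eA)$, and $P_1e$ is a tilting complex for $eAe$.
\end{enumerate}
\item The recollements $\{\D_{A/AeA}(A),\D(A),\D(eAe)\}$ and
$\{\D_{B/BfB}(B),\D(B),\allowbreak\D(fBf)\}$ are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
1 $\Rightarrow$ 2.
Let $G:\D(B)\to\D(A)$ and $G'':\D(fBf)\to\D(eAe)$ be the given equivalences. By
Theorem \ref{morita}, 1, choose a tilting complex $Q\cong G''(fBf)$ for $eAe$ and a complex
$P_2\cong G((1-f)B)$ in $\Kb(\cat{proj}A)$. Put $P_1=Q\otimes_{eAe}eA$. Then
$P_1e\cong Q$, which gives (c), and
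\[
G(fB)\cong Gj_!(fBf)\cong j_!G''(fBf)\cong P_1 .
\]
So $P_1\oplus P_2\cong G(B)$ is a tilting complex, and the action of $G$ on $\End(B)=B$ gives
(a) and (b).

2 $\Rightarrow$ 3.
Take $G$ as in Theorem \ref{morita}, 2. We have $G(fB)\cong P_1$ by (b), and
$P_1\cong j_!(P_1e)$ by (c). Hence, for $Y\in\D(B)$ and all $n$,
\[
\HH^n(Yf)\cong\Hom(fB,Y[n])\cong\Hom(P_1,GY[n])\cong\Hom(P_1e,(GY)e[n]).
\]
By \eqref{gen} for the tilting complex $P_1e$, we get $Yf=0$ if and only if $(GY)e=0$. Thus $G$
restricts to an equivalence $\D_{B/BfB}(B)\to\D_{A/AeA}(A)$, and Lemma \ref{transport} applies.

3 $\Rightarrow$ 1. Forget $G'$.
\end{proof}

As in \cite{Mi}, a complex $P$ satisfying condition 2 is called a \emph{recollement tilting
complex related to $e$}.

\begin{rem}\label{any}
The proof of 2 $\Rightarrow$ 3 applies to every triangle equivalence $G$ with $G(fB)\cong P_1$.
If $G=-\lten_BT$ for a two-sided tilting complex $T$ in the sense of \cite{R2}, then
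$G''=j^*Gj_!\cong-\lten_{fBf}fTe$. So we recover the functors of Miyachi's proof, and the fact
that $fTe$ induces an equivalence is now a consequence.
\end{rem}

\begin{rem}
If $A$ and $B$ are algebras over a commutative ring $k$, the same proof works with all
equivalences and $\varphi$ required to be $k$-linear. Projectivity over $k$ is not needed.
\end{rem}

\section{Extending Tilting Complexes over Symmetric Algebras}\label{s3}

Throughout this section, $A$ is a finite dimensional symmetric algebra over a field $k$, $e$ is
an idempotent of $A$, and $D=\Hom_k(-,k)$. We use the standard duality (\cite{R3})
\begin{equation}\label{dual}
\Hom(X,Y)\cong D\Hom(Y,X)\qquad\text{for } X,Y\in\Kb(\cat{proj}A).
\end{equation}
Let $Q$ be a tilting complex for $eAe$, and $P=Q\otimes_{eAe}eA$. Since $j_!$ is fully faithful,
$\Hom(P,P[i])=0$ for $i\ne0$. After a shift, we assume that the cohomology of $P$ lies in
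degrees $-r,\dots,0$.

The following construction is Miyachi's (\cite[Definition 4.3]{Mi}), except that we do not ask
for minimality. Step 1 below, and the reduction to Step 2, also follow his argument.

\begin{defn}
Put $\varDelta_0=A$. For $m\geq1$, choose a triangle
\[
R_m[m-r-1]\xrightarrow{g_m}\varDelta_{m-1}\to\varDelta_m\to R_m[m-r]
\]
in $\Kb(\cat{proj}A)$ such that $R_m\in\cat{add}P$ and $\Hom(P[m-r-1],g_m)$ is surjective.
Put $\Theta_n=P[n-r]\oplus\varDelta_n$.
\end{defn}

\begin{thm}[{cf. \cite[Theorem 4.11, Corollary 4.12]{Mi}}]\label{ext}
Let $n\geq r$, $B=\End(\Theta_n)$, and let $f\in B$ be the projection onto $P[n-r]$.
The following hold.
\begin{enumerate}
\item $\Theta_n$ is a recollement tilting complex related to $e$.
\item $A/AeA\cong B/BfB$ as rings. Moreover, if $F$ is a quasi-inverse of any equivalence $G$
as in Theorem \ref{morita}, 2 for $\Theta_n$, then $F$ induces an equivalence
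$\cat{Mod}A/AeA\to\cat{Mod}B/BfB$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\varDelta=\varDelta_n$. The cone of $A\to\varDelta$ is an iterated extension of the
complexes $R_m[m-r]$, $1\leq m\leq n$, which lie in $\Img j_!$. So, naturally in
$X\in\D_{A/AeA}(A)$,
\begin{equation}\label{key}
\Hom(\Theta_n,X[i])\cong\Hom(\varDelta,X[i])\cong\HH^i(X).
\end{equation}

1. \emph{Step 1: $\Hom(P[n-r],\varDelta[i])=0$ for $i\neq0$.}
Put $h^i(X)=\Hom(P,X[i])$. By \eqref{dual}, $h^i(A)\cong D\HH^{-i}(P)$ vanishes unless
$0\leq i\leq r$. By the long exact sequence, passing from $\varDelta_{m-1}$ to $\varDelta_m$
kills $h^{r-m+1}$ and does not change $h^i$ for $i\neq r-m,\,r-m+1$. By induction,
$h^i(\varDelta_m)=0$ unless $\min(0,r-m)\leq i\leq r-m$. Take $m=n$.

\emph{Step 2: $\HH^i(\varDelta)=0$ for $i>0$.}
The tilting complex $Q'=Q[n-r]$ has cohomology in degrees $\leq0$, since $Q\cong Pe$.
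Theorem \ref{morita} gives an equivalence $E:\D(eAe)\to\D(\End(Q'))$ with
$\HH^i(EX)\cong\Hom(Q',X[i])$. By Step 1 and adjunction, $E(\varDelta e)$ is concentrated in
degree $0$. For the injective module $I=D(eAe)$ we have $\HH^i(EI)\cong D\HH^{-i}(Q')$, so $EI$
is concentrated in degrees $\geq0$. Hence
\[
D\HH^i(\varDelta e)\cong\Hom(\varDelta e,I[-i])\cong\Hom(E(\varDelta e),EI[-i])=0
\qquad(i>0).
\]
Suppose that the top nonzero cohomology $M=\HH^t(\varDelta)$ has degree $t>0$. Then $Me=0$, and
truncation gives a nonzero morphism $\varDelta\to M[-t]$. This contradicts \eqref{key}.

\emph{Step 3.}
For $i>0$, the functor $\Hom(-,\varDelta[i])$ vanishes on $A$ by Step 2, and on $R_m[m-r]$ for
$m\leq n$ by Step 1. So it vanishes on $\varDelta$. Together with Step 1 and \eqref{dual}, this
gives $\Hom(\Theta_n,\Theta_n[i])=0$ for all $i\neq0$. The defining triangles show that $A$ lies
in the thick subcategory generated by $\Theta_n$. Thus $\Theta_n$ is a tilting complex, and its
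summand $P[n-r]$ satisfies (c) of Theorem \ref{main}.

2. By Remark \ref{any}, $F$ restricts to an equivalence $\D_{A/AeA}(A)\to\D_{B/BfB}(B)$. On this
subcategory \eqref{key} reads $\HH^i(FX)\cong\HH^i(X)$, naturally in $X$. So $X$ is concentrated
in degree $0$ if and only if $FX$ is. Therefore $F$ induces an equivalence
$\cat{Mod}A/AeA\to\cat{Mod}B/BfB$ which commutes with the forgetful functors to abelian groups.
For any ring $R$, the endomorphism ring of the forgetful functor on $\cat{Mod}R$ is the opposite
ring of $R$. Hence $A/AeA\cong B/BfB$.
\end{proof}

\begin{rem}
In particular, one may take $F=\rhom_A(T,-)$, where $T$ is the two-sided tilting complex
associated with $\Theta_n$. This is the standard equivalence considered in
\cite[Corollary 4.12]{Mi}.
\end{rem}

\end{document}
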